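\documentclass[12pt]{article}
\usepackage[margin=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{A barrier proof of boundary regularity for fractional porous medium-type equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Huo, Jin, and Xiong on the equation $\partial_tu=u^\gamma Lu$ in a bounded $C^{1,1}$ domain with zero exterior data. Here $0<\gamma<1$, and $L$ is a symmetric stable operator of order $2\sigma$ with a measurable angular density between two positive constants. The theorem says that, if a nonnegative viscosity solution is initially comparable to $d^\sigma$, where $d$ is the distance to the boundary, then
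\[
\frac{u}{d^\sigma}\in C_{x,t}^{\alpha,\frac{\alpha}{\sigma(2-\gamma)}}
\]
up to the boundary at later times. We trap $u$ between two explicit barriers whose midpoint is governed by a linear ordinary differential equation. One first-contact argument then gives the estimate in space and time, in the interior and at the boundary. No Harnack inequality, interior estimate, oscillation iteration, Liouville theorem, or blow-up is used.
\end{abstract}

\section{Introduction}
\subsection{The fractional porous medium equation}
Throughout the paper, $0<\sigma<1$, $\Omega\subset\R^n$ is a bounded $C^{1,1}$ domain, and $d(x)=\operatorname{dist}(x,\Omega^c)$. For $m>1$ and $n>2\sigma$, consider the problem
\begin{equation}\label{eq:fpme}
\begin{cases}
\partial_tv+(-\Delta)^\sigma v^m=0&\text{in }\Omega\times(0,\infty),\\
v=0&\text{in }\Omega^c\times(0,\infty),\\
v=v_0&\text{on }\Omega\times\{0\}.
\end{cases}
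\end{equation}
Write $L^1_{\Phi_1}(\Omega)=L^1(\Omega,\Phi_1\,dx)$, where $\Phi_1>0$ is the normalized first Dirichlet eigenfunction of $(-\Delta)^\sigma$. Each nonnegative $v_0\in L^1_{\Phi_1}(\Omega)$ generates a minimal weak dual solution $v$ in the sense of Bonforte and V\'azquez \cite{BV}. We need only two facts about it, both due to Bonforte, Figalli, and Ros-Oton \cite[Theorems 1.2 and 1.4--1.6]{BFR}. First, if $v_0\not\equiv0$ and $t_0>0$, then
\begin{equation}\label{eq:ghp}
c\,d(x)^{\sigma/m}\leq t^{1/(m-1)}v(x,t)\leq C\,d(x)^{\sigma/m}
\qquad\text{for }x\in\Omega,\ t\geq t_0/2,
\end{equation}
with $c,C>0$ depending only on $n,\sigma,m,\Omega,t_0$ and $\|v_0\|_{L^1_{\Phi_1}(\Omega)}$. Second, $v$ is continuous on $\overline\Omega\times(0,\infty)$ and is a classical solution in $\Omega\times(0,\infty)$, smooth in $x$ and $C^1$ in $t$.

Huo, Jin, and Xiong \cite{HJX} recently sharpened \eqref{eq:ghp} as follows.

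\begin{Theorem}[{\cite[Theorem 1.1]{HJX}}]\label{thm:fpme}
Let $v$ be the weak dual solution of \eqref{eq:fpme} with $0\leq v_0\in L^1_{\Phi_1}(\Omega)$, and let $t_0>0$. Then
\[
\left\|\frac{v}{d^{\sigma/m}}\right\|_{C_{x,t}^{\alpha,\frac{\alpha m}{\sigma(m+1)}}(\overline\Omega\times[t_0,t_1])}\leq C
\qquad\text{for all }t_1>t_0,
\]
where $\alpha\in(0,\sigma)$ and $C$ depend only on $n,\sigma,m,\Omega,t_0$ and $\|v_0\|_{L^1_{\Phi_1}(\Omega)}$.
\end{Theorem}

\subsection{Degenerate equations with stable operators}
With $\gamma=1-1/m$, the function $u=v^m$ satisfies an equation of the form
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu=u^\gamma Lu&\text{in }\Omega\times(-T,0],\\
u=0&\text{in }\Omega^c\times[-T,0],\\
u=u_0&\text{on }\Omega\times\{-T\},
\end{cases}
\end{equation}
after a shift in time. We allow any operator
\[
Lf(x)=\int_{\R^n}\delta f(x,z)K(z)\,dz,\qquad
\delta f(x,z)=\frac{f(x+z)+f(x-z)}2-f(x),
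\]
in the class $\mathcal L_*$ of \cite{RS16}. This means that
\[
K(z)=\frac{\mu(z/|z|)}{|z|^{n+2\sigma}},\qquad
\mu\text{ even and measurable},\qquad 0<\lambda\leq\mu\leq\Lambda.
\]
The main result of \cite{HJX}, from which Theorem~\ref{thm:fpme} follows, is the next estimate.

\begin{Theorem}[{\cite[Theorem 1.2]{HJX}}]\label{thm:main}
Let $0<\gamma<1$, $T>0$, and $L\in\mathcal L_*$. Suppose that $u\geq0$ is continuous on $\overline\Omega\times[-T,0]$ and is a viscosity solution of \eqref{eq:main}, and that
\begin{equation}\label{eq:initial}
c_1d^\sigma\leq u_0\leq c_2d^\sigma\quad\text{in }\overline\Omega
\end{equation}
with $c_1,c_2>0$. Then $u/d^\sigma$ extends continuously to $\overline\Omega\times[-T/2,0]$, and
\[
\left\|\frac{u}{d^\sigma}\right\|_{C_{x,t}^{\alpha,\frac{\alpha}{\sigma(2-\gamma)}}(\overline\Omega\times[-T/2,0])}\leq C,
\]
where $\alpha\in(0,\sigma)$ and $C$ depend only on $n,\sigma,\gamma,\lambda,\Lambda,c_1,c_2,T$ and $\Omega$.
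\end{Theorem}

Our contribution is an elementary proof of this theorem. Besides the definition of viscosity solution and the basic geometry of $C^{1,1}$ domains, it uses only the classical one-dimensional identity
\begin{equation}\label{eq:halfline}
(-\partial_{rr})^\sigma r_+^\sigma=0\quad\text{for }r>0;
\end{equation}
see, for example, \cite[Section 2]{RS16}.

\subsection{Related work}
H\"older continuity of $u/d^\sigma$ was proved by Ros-Oton and Serra \cite{RS16,RS17} for elliptic equations associated with $\mathcal L_*$, and by Fern\'andez-Real and Ros-Oton \cite{FR} for linear parabolic equations. The corresponding estimate for the local porous medium equation is due to Jin, Ros-Oton, and Xiong \cite{JRX}.

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of \cite{HJX}. There, the bound $u\asymp d^\sigma$ comes from a nonlinear elliptic problem and comparison principles proved by doubling variables. An interior Harnack inequality, a Hopf lemma, and an oscillation iteration lead to a Liouville theorem in the half-space. A blow-up argument then gives an expansion at boundary points, which is joined to interior H\"older estimates. We keep from \cite{HJX} the notion of solution, the boundary scaling, and the reduction of Theorem~\ref{thm:fpme} to Theorem~\ref{thm:main}. We use none of its lemmas.

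Three other ideas are borrowed. The stationary barriers of Section~\ref{sec:bounds} and the method for estimating them come from \cite[Section 2]{RS17}; a similar computation appears in \cite[Section 5]{HJX}. Driving a barrier by an ordinary differential equation, whose source is balanced by the nonlocal integral at a contact point, is an idea of Silvestre \cite[Lemma 5.1]{S}. He uses it to obtain one step of an oscillation iteration, whereas here a single equation runs through all scales. Finally, our barrier is modeled on the weight $1+\beta V$ in the proof of Harris' ergodic theorem by Hairer and Mattingly \cite{HM}, where $V$ is a Lyapunov function and $\beta$ is small. Porretta \cite{P} has used such weights to study the long-time behavior of equations with L\'evy operators.

\subsection{Outline of the proof}
Let $\psi$ be a regularization of $d^\sigma$. Explicit barriers first give $u\asymp\psi$. We then fix $(x_0,t_0)$, with $x_0$ anywhere in $\Omega$, and choose balls $B=B(t)$ that shrink to $x_0$ at the intrinsic rate as $t\uparrow t_0$. A number $q(t)$ is made to relax toward the ratio of the averages of $u$ and $\psi$ over $B$. We show that
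\[
|u-q(t)\psi|\leq C(t_0-t)^\beta(\psi+\beta W),
\]
where $W$ is an explicit positive function that grows like $|x-x_0|^{3\sigma/2}$.

The reason is that the barriers cannot be touched. Far from $B$, they move away from $u$ because $W$ increases as the balls shrink. Near $B$, there are two possibilities. If $u$ is far from the touching barrier on average over $B$, then the nonlocal integral pulls $u$ away from it. If $u$ is close to it on average, then the equation for $q$ moves the barrier away from $u$. These two effects degenerate at $\partial\Omega$, but there the integral over $\Omega^c$, where $u=0$ and $W>0$, takes over. All of this is contained in the single inequality \eqref{eq:key}.

Section~\ref{sec:visc} records the inequality satisfied at a contact point, and Section~\ref{sec:bounds} proves $u\asymp\psi$. The main argument is in Section~\ref{sec:expansion}. Both theorems are deduced in Section~\ref{sec:proofs}.

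\section{Viscosity solutions and a contact inequality}\label{sec:visc}
Until Section~\ref{sec:application}, $u$ is as in Theorem~\ref{thm:main}; in particular, it is bounded and continuous on $\R^n\times[-T,0]$. The letters $c,C$ denote positive constants depending only on the \emph{data} $n,\sigma,\gamma,\lambda,\Lambda,c_1,c_2,T,\Omega$, and $f\asymp g$ means $cg\leq f\leq Cg$. We write $\jp\xi=(1+|\xi|^2)^{1/2}$, and $(f)_B$ for the spatial average of $f$ over a ball $B$.

\begin{Definition}[Viscosity solutions, as in {\cite[Definition 2.1]{HJX}}]\label{def:visc}
The equation in \eqref{eq:main} holds in the viscosity sense if the following is true whenever $\overline{B_{2r}(x)}\subset\Omega$ and $-T<t-\tau<t\leq0$. If $\varphi\in C^{2,1}_{x,t}$ satisfies $\varphi\geq u$ on $B_r(x)\times(t-\tau,t]$, with equality at $(x,t)$, then
\[
\partial_t\varphi(x,t)\leq u(x,t)^\gamma Lu_\varphi(x),
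\]
where $u_\varphi$ equals $\varphi(\cdot,t)$ in $B_r(x)$ and $u(\cdot,t)$ elsewhere. If instead $\varphi\leq u$, the opposite inequality holds.
\end{Definition}

We call $\varphi$ a \emph{barrier} if $\varphi$ and $\partial_t\varphi$ are continuous and, for each $t$, the function $\varphi(\cdot,t)$ belongs to $C^{1,1}_{\rm loc}(\Omega)$ and is $O(|x|^{3\sigma/2})$ at infinity. Then $L\varphi$ is defined pointwise in $\Omega$. In statements containing $\pm$, either the upper or the lower sign is taken throughout.

\begin{Lemma}[Contact inequality]\label{lem:contact}
Let $-T\leq t_1<t\leq0$, and let $\varphi$ be a barrier on $\R^n\times[t_1,t]$. Suppose that $P=\pm(\varphi-u)$ is nonnegative there and vanishes at $(x,t)$, with $x\in\Omega$. Then, at $(x,t)$,
\[
\pm\bigl(\partial_t\varphi-u^\gamma L\varphi\bigr)+u^\gamma\int_{\R^n}P(y,t)K(y-x)\,dy\leq0,
\]
where the last term is understood to be zero if $u(x,t)=0$.
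\end{Lemma}

\begin{proof}
Take the upper sign and fix $\epsilon>0$. For $M$ large, the polynomial
\[
(y,t')\longmapsto\varphi(x,t)+\nabla\varphi(x,t)\cdot(y-x)+M|y-x|^2
+\bigl(\partial_t\varphi(x,t)-\epsilon\bigr)(t'-t)
\]
lies above $\varphi$, and hence above $u$, on $B_r(x)\times(t-r,t]$ for all small $r$. Since $K$ is even and $P(x,t)=0$, Definition~\ref{def:visc} gives, at $(x,t)$,
\[
\partial_t\varphi-\epsilon\leq u^\gamma\left[M\int_{|z|<r}|z|^2K(z)\,dz
+\int_{|z|\geq r}\bigl(\delta\varphi(x,z)-P(x+z,t)\bigr)K(z)\,dz\right].
\]
Let $r\to0$, using monotone convergence for the integral of $P$, and then let $\epsilon\to0$. For the lower sign, replace $M,\epsilon$ by $-M,-\epsilon$.
\end{proof}

\begin{Corollary}[Comparison with a barrier]\label{cor:comparison}
Let $\varphi$ be a barrier with $\pm(\partial_t\varphi-u^\gamma L\varphi)\geq0$ in $\Omega\times(-T,0]$. If $\pm(\varphi-u)\geq0$ at $t=-T$ and on $\Omega^c\times[-T,0]$, then the same holds on $\R^n\times[-T,0]$.
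\end{Corollary}

\begin{proof}
Otherwise, for some $\epsilon>0$, the barrier $\varphi\pm\epsilon(1+T+t)$ has a first contact with $u$, necessarily in $\Omega\times(-T,0]$. Lemma~\ref{lem:contact} then gives $\epsilon\leq0$.
\end{proof}

\section{Distance barriers and two-sided boundary bounds}\label{sec:bounds}
\subsection{The regularized distance}
Let $d_\Omega$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Since $\Omega$ is $C^{1,1}$, there is $r_0\in(0,1/4)$ such that $d_\Omega$ is $C^{1,1}$ on $\{|d_\Omega|<3r_0\}$ and every boundary point has interior and exterior tangent balls of radius $r_0$; see \cite{DZ}. Choose a smooth, odd, nondecreasing $\chi:\R\to[-1,1]$ that is the identity on $[0,r_0]$ and is constant on $[2r_0,\infty)$. Put
\[
\zeta=\chi(d_\Omega)\in C^{1,1}(\R^n),\qquad \psi=\zeta_+^\sigma.
\]
Then $\psi\in C^{1,1}_{\rm loc}(\Omega)$ and
\begin{equation}\label{eq:psi}
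0\leq\psi\leq1,\qquad\psi\asymp d^\sigma,\qquad|\psi(x)-\psi(y)|\leq C|x-y|^\sigma\quad\text{in }\R^n.
\end{equation}
The ratio $\psi/d^\sigma$ equals $1$ near $\partial\Omega$ and is Lipschitz on $\overline\Omega$.

Let $x\in\Omega$. By the exterior ball condition, $B_{2d(x)}(x)\setminus\Omega$ contains a ball of radius $c\,d(x)$. By the interior ball condition, for $0<\rho\leq r_0$ the ball $B_\rho(x)$ contains a ball of radius $\rho/4$ on which $d\geq(d(x)+\rho)/6$. Hence
\begin{equation}\label{eq:geometry}
\int_{\Omega^c}K(y-x)\,dy\geq\frac{c}{\psi(x)^2},\qquad
(\psi)_{B_\rho(x)}\geq c\bigl(\psi(x)+\rho^\sigma\bigr).
\end{equation}

\begin{Lemma}[Powers of the distance]\label{lem:powers}
In $\Omega$,
\[
|L\psi|\leq C(1+|\log d|),\qquad L(\psi^{3/2})\geq c\,\psi^{-1/2}-C.
\]
\end{Lemma}

\begin{proof}
Fix $x\in\Omega$ and let $g(z)=(\zeta(x)+\nabla\zeta(x)\cdot z)_+^\sigma$. Writing $Lg(0)$ in polar coordinates and applying \eqref{eq:halfline} on each line through the origin, we find $Lg(0)=0$. The numbers $\zeta(x+z)$ and $\zeta(x)+\nabla\zeta(x)\cdot z$ differ by at most $C\min\{|z|,|z|^2\}$, and both exceed $\zeta(x)/2$ when $|z|\leq c\,d(x)$. Therefore
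\[
|\psi(x+z)-g(z)|\leq C
\begin{cases}
d(x)^{\sigma-1}|z|^2,&|z|\leq c\,d(x),\\
|z|^{2\sigma},&c\,d(x)<|z|\leq1,\\
|z|^\sigma,&|z|>1.
\end{cases}
\]
Integration against $K$ proves the first estimate. Next, by convexity for $y\in\Omega$, and with equality for $y\in\Omega^c$,
\[
\psi(y)^{3/2}-\psi(x)^{3/2}\geq\tfrac32\psi(x)^{1/2}\bigl(\psi(y)-\psi(x)\bigr)
+\tfrac12\psi(x)^{3/2}\mathbf 1_{\Omega^c}(y).
\]
Thus \eqref{eq:geometry} gives $L(\psi^{3/2})\geq\frac32\psi^{1/2}L\psi+c\,\psi^{-1/2}$, and $\psi^{1/2}L\psi$ is bounded.
\end{proof}

\subsection{Two-sided boundary bounds}
\begin{Theorem}\label{thm:bounds}
There are $C_1,C_2>0$, depending only on the data, such that
\[
C_1\psi\leq u\leq C_2\psi\quad\text{on }\R^n\times[-T,0].
\]
In particular, $u^\gamma|L\psi|\leq C$ in $\Omega\times[-T,0]$.
\end{Theorem}

\begin{proof}
Comparison with a constant gives $u\leq\max u_0\leq C$. Let $\psi_\pm=2\psi\mp\psi^{3/2}$, so that $\psi\leq\psi_\pm\leq3\psi$. By Lemma~\ref{lem:powers},
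\[
\pm L\psi_\pm\leq C(1+|\log d|)-c\,\psi^{-1/2}.
\]
The right-hand side is negative near $\partial\Omega$ and bounded away from $\partial\Omega$. Hence $\pm u^\gamma L\psi_\pm\leq M\psi_\pm$ for some $M$ depending only on the data. By \eqref{eq:initial}, we can choose $b_\pm>0$ with $b_-\psi_-\leq u_0\leq b_+\psi_+$. Corollary~\ref{cor:comparison} now applies to $\varphi=b_\pm e^{\pm M(t+T)}\psi_\pm$ and proves the two bounds. The last assertion follows from Lemma~\ref{lem:powers}, since $\gamma>0$.
\end{proof}

\section{Moving barriers and a pointwise expansion}\label{sec:expansion}
Fix $(x_0,t_0)\in\Omega\times[-T/2,0]$. No constant in this section depends on this point.

\subsection{Intrinsic scales}
Let $s_*=\min\{T/2,r_0^{2\sigma}/2\}$. For times $t$ with $s=t_0-t\in(0,s_*]$, define
\begin{equation}\label{eq:scales}
\ell=\psi(x_0)+s^{1/(2-\gamma)},\qquad\rho^{2\sigma}=s\,\ell^\gamma,\qquad
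B=B_\rho(x_0),\qquad\xi=\frac{x-x_0}{\rho}.
\end{equation}
Here $\ell$ is the typical size of $u$ on $B$, and $\rho$ is the distance covered in time $s$ by a diffusion with coefficient $\ell^\gamma$. We have $\ell\leq2$, $\rho\leq r_0$, and
\begin{equation}\label{eq:rho}
s^{1/(2-\gamma)}\leq\rho^\sigma\leq\ell,
\end{equation}
because $s\leq\ell^{2-\gamma}$. Together with \eqref{eq:psi} and \eqref{eq:geometry}, this yields
\begin{equation}\label{eq:size}
|\psi(x)-\ell|\leq C\rho^\sigma\jp\xi^\sigma,\qquad
\psi(x)\leq C\ell\jp\xi^\sigma,\qquad(\psi)_B\asymp\ell.
\end{equation}
Finally, set
\[
V(\xi)=\jp\xi^{3\sigma/2},\qquad W(x,t)=\ell\,V(\xi).
\]
The exponent is chosen between $\sigma$ and $2\sigma$, so that $W$ grows faster than $\psi$ while $LW$ stays finite.

\begin{Lemma}[A Lyapunov function]\label{lem:W}
For $x\in\R^n$ and $0<s\leq s_*$,
\[
s\,\partial_tW\geq\tfrac14W-\tfrac32\ell,\qquad s\,LW\leq C\ell^{1-\gamma}.
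\]
\end{Lemma}

\begin{proof}
Let $p=3\sigma/2<2$. Put $\eta=s\,\partial_s\ell/\ell$ and $k=1+\gamma\eta$. Since $0<\eta\leq1/(2-\gamma)$, we have $1\leq k\leq2$ and $\eta\leq k/2$. Also $s\,\partial_s\rho/\rho=k/(2\sigma)$ and $\xi\cdot\nabla V=p(V-\jp\xi^{p-2})\geq p(V-1)$. As $\partial_t=-\partial_s$,
\[
s\,\partial_tW=-\eta W+\frac{k}{2\sigma}\,\ell\,\xi\cdot\nabla V
\geq-\frac k2W+\frac{3k}4(W-\ell)\geq\frac14W-\frac32\ell.
\]
By the concavity of $r\mapsto r^{p/2}$,
\[
\delta V(\xi,z)\leq\bigl(\jp\xi^2+|z|^2\bigr)^{p/2}-\jp\xi^p\leq\min\{|z|^2,|z|^p\}.
\]
Since $p<2\sigma$, it follows that $LV\leq C$, and so $s\,LW=s\,\ell\rho^{-2\sigma}(LV)(\xi)\leq C\ell^{1-\gamma}$.
\end{proof}

\subsection{Approximation by a multiple of $\psi$}
Let $w=u/\psi$ in $\Omega\times[-T,0]$, and let $\nu=\frac{1-\gamma}{2-\gamma}$.

\begin{Theorem}[Pointwise expansion]\label{thm:expansion}
There are $\beta\in(0,\nu]$, $s_0\in(0,s_*]$, and $C>0$, depending only on the data, such that
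\[
|u(x,t)-w(x_0,t_0)\psi(x)|\leq Cs^\beta W(x,t)
\qquad\text{for }x\in\R^n,\ 0<s=t_0-t\leq s_0.
\]
\end{Theorem}

\begin{proof}
We will choose a large $N\geq1$ and then a small $\beta\in(0,\min\{1/8,\nu\}]$. Set $s_0=\min\{s_*,\beta^{1/\nu}\}$. In Steps 1--3, the constants $c,C$ are independent of $N$ and $\beta$.

\medskip
\textbf{Step 1. The barriers.}
Let $q\in C^1([t_0-s_0,t_0))$ solve the linear equation
\begin{equation}\label{eq:ode}
q'(t)=\frac{N\beta}{s\ell}\bigl(u(\cdot,t)-q(t)\psi\bigr)_B,\qquad q(t_0-s_0)=0.
\end{equation}
Since $0\leq(u)_B\leq C_2(\psi)_B$, we have $0\leq q\leq C_2$. Define
\[
A=C_2(s/s_0)^\beta,\qquad\Xi=A(\psi+\beta W).
\]
We claim that
\begin{equation}\label{eq:trap}
|u-q\psi|<\Xi\quad\text{on }\R^n\times[t_0-s_0,t_0).
\end{equation}
This holds at the initial time by Theorem~\ref{thm:bounds}, and it holds in $\Omega^c$, where the left-hand side vanishes. If it fails, there is a first time $t\in(t_0-s_0,t_0)$ at which equality occurs, at some $x\in\Omega$. For the appropriate sign, the function
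\[
P=\Xi\mp(u-q\psi)
\]
vanishes at $(x,t)$, and $0\leq P\leq2\Xi$ up to time $t$. Lemma~\ref{lem:contact}, applied to $\varphi=q\psi\pm\Xi$, gives
\begin{equation}\label{eq:contact}
\pm q'\psi+\partial_t\Xi+u^\gamma\int_{\R^n}P(y,t)K(y-x)\,dy
\leq\beta A\,u^\gamma LW+(A\pm q)\,u^\gamma L\psi.
\end{equation}
Here and in Steps 2 and 3, everything is evaluated at $(x,t)$.

\medskip
\textbf{Step 2. The inequality at the contact point.}
Introduce the normalized quantities
\[
h=\frac{\psi(x)}{\ell},\qquad\Theta=\frac{(\Xi)_B}{A\ell},\qquad\Pi=\frac{(P)_B}{A\ell},\qquad
J=\frac{s\,u^\gamma}{\beta A\ell}\int_{\R^n}P(y,t)K(y-x)\,dy.
\]
By \eqref{eq:size},
\begin{equation}\label{eq:normalized}
0<h\leq C\jp\xi^\sigma,\qquad c\leq\Theta\leq C,\qquad0\leq\Pi\leq2\Theta.
\end{equation}
We multiply \eqref{eq:contact} by $s/(\beta A\ell)$ and examine each term. Since $\pm(u-q\psi)=\Xi-P$, equation \eqref{eq:ode} gives
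\[
\pm\frac{s\,q'\psi}{\beta A\ell}=Nh(\Theta-\Pi).
\]
Using $s\,\partial_tA=-\beta A$, $\beta\leq1/8$, Lemma~\ref{lem:W}, and $u\leq C_2\ell h$, we obtain
\[
\frac{s\,\partial_t\Xi}{\beta A\ell}=-h-\beta V+\frac{s\,\partial_tW}{\ell}\geq\frac18V-h-\frac32,
\qquad
\frac{s\,u^\gamma LW}{\ell}\leq Ch^\gamma\leq C(1+h).
\]
For the last term, we use $|A\pm q|\leq2C_2$, $u^\gamma|L\psi|\leq C$, $s/\ell\leq s^\nu$, and $\beta\leq\nu$:
\[
\frac{s}{\beta A\ell}\,|A\pm q|\,u^\gamma|L\psi|\leq\frac C\beta\,s^\nu\Bigl(\frac{s_0}s\Bigr)^\beta
\leq\frac{Cs_0^\nu}\beta\leq C.
\]
Thus \eqref{eq:contact} implies
\begin{equation}\label{eq:key}
Nh(\Theta-\Pi)+\tfrac18V(\xi)+J\leq C(1+h).
\end{equation}

We also need two lower bounds for $J$. Theorem~\ref{thm:bounds} and \eqref{eq:scales} give $s\,u^\gamma\geq c\rho^{2\sigma}h^\gamma$. For $y\in B$, we have $K(y-x)\geq c(\rho\jp\xi)^{-n-2\sigma}$. Integrating over $B$ only, and using $h^{1-\gamma}\leq C\jp\xi^\sigma$, we get
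\begin{equation}\label{eq:J1}
J\geq\frac c\beta\,\jp\xi^{-n-2\sigma}h^\gamma\,\Pi\geq\frac c\beta\,\jp\xi^{-n-3\sigma}h\,\Pi.
\end{equation}
In $\Omega^c$, we have $P=\Xi\geq\beta A\ell$. Integrating over $\Omega^c$ only, and using \eqref{eq:geometry}, we get
\begin{equation}\label{eq:J2}
J\geq\frac{c\rho^{2\sigma}h^\gamma}{\psi(x)^2}=c\Bigl(\frac{\rho^\sigma}{\ell}\Bigr)^2h^{\gamma-2}.
\end{equation}

\medskip
\textbf{Step 3. Choice of $N$ and $\beta$.}
Dropping $J\geq0$ from \eqref{eq:key} and using \eqref{eq:normalized}, we find $\jp\xi^{3\sigma/2}\leq CN\jp\xi^\sigma$, that is,
\[
\jp\xi\leq(CN)^{2/\sigma}.
\]
By \eqref{eq:J1}, we can therefore choose $\beta$, depending only on $N$ and the data, so that $Nh\Pi\leq J/2$. Since $\Theta\geq c$, inequality \eqref{eq:key} becomes
\[
cNh+\tfrac18V(\xi)+\tfrac12J\leq C(1+h).
\]
For $N$ large, the term $Ch$ is absorbed, and
\[
Nh+V(\xi)+J\leq C.
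\]
In particular, $\jp\xi\leq C$ and $h\leq C/N\leq1/2$ for $N$ large. The first inequality in \eqref{eq:size} then gives $\ell/2\leq\ell-\psi(x)\leq C\rho^\sigma$. Hence, by \eqref{eq:J2},
\[
C\geq J\geq c\,h^{\gamma-2}\geq cN^{2-\gamma}.
\]
This is false once $N$ exceeds a constant depending only on the data. We fix such an $N$ and the corresponding $\beta$. Then \eqref{eq:trap} holds.

\medskip
\textbf{Step 4. The limit of $q$.}
Since $\psi\leq CW$ by \eqref{eq:size}, we have $\Xi\leq Cs^\beta W$, and $W\leq2\ell$ on $B$. It follows from \eqref{eq:ode} and \eqref{eq:trap} that $|q'|\leq Cs^{\beta-1}$. Thus $q$ has a limit $q_0$ as $t\uparrow t_0$, and $|q-q_0|\leq Cs^\beta$. Consequently,
\[
|u-q_0\psi|\leq\Xi+|q-q_0|\psi\leq Cs^\beta W.
\]
Taking $x=x_0$ and letting $s\to0$ shows that $q_0=w(x_0,t_0)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{H\"older regularity of the quotient}
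\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take distinct points $(x_0,t_0),(x_1,t_1)\in\Omega\times[-T/2,0]$ with $t_0\leq t_1$, and let
\[
s=|x_1-x_0|^{\sigma(2-\gamma)}+(t_1-t_0).
\]
We show that
\begin{equation}\label{eq:holder}
|w(x_1,t_1)-w(x_0,t_0)|\leq Cs^\beta.
\end{equation}
Since $0\leq w\leq C_2$, we may assume $s\leq s_0/2$. We compare the expansions about the two points at the common earlier time $t=t_0-s$. Let $\ell,\rho,B,W$ be associated with $(x_0,t_0)$ at this time, and $\ell_1,\rho_1,W_1$ with $(x_1,t_1)$.

We have $s\leq t_1-t\leq2s$ and $|x_1-x_0|^\sigma\leq s^{1/(2-\gamma)}$. Hence, by \eqref{eq:psi},
\[
|\ell_1-\ell|\leq Cs^{1/(2-\gamma)}\leq C\min\{\ell,\ell_1\}.
\]
It follows that $\ell_1\asymp\ell$ and $\rho_1\asymp\rho$. Moreover, $|x_1-x_0|\leq\rho$ by \eqref{eq:rho}, so $W+W_1\leq C\ell$ on $B$. Applying Theorem~\ref{thm:expansion} at both points and subtracting, we obtain
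\[
|w(x_1,t_1)-w(x_0,t_0)|\,\psi\leq Cs^\beta\ell\quad\text{on }B.
\]
Averaging over $B$ and using $(\psi)_B\geq c\ell$ proves \eqref{eq:holder}.

Set $\alpha=\sigma(2-\gamma)\beta$. Then $0<\alpha\leq\sigma(1-\gamma)<\sigma$, and
\[
s^\beta\leq|x_1-x_0|^\alpha+|t_1-t_0|^{\frac{\alpha}{\sigma(2-\gamma)}}.
\]
So $w$ extends continuously to $\overline\Omega\times[-T/2,0]$ and satisfies the asserted estimate. The same is true of $u/d^\sigma=w\cdot\psi/d^\sigma$, because $\psi/d^\sigma$ is Lipschitz on $\overline\Omega$.
\end{proof}

\subsection{Application to the fractional porous medium equation}\label{sec:application}
\begin{proof}[Proof of Theorem~\ref{thm:fpme}]
We may assume $v_0\not\equiv0$. Let $\gamma=1-1/m$ and $L=-m(-\Delta)^\sigma\in\mathcal L_*$. As in \cite{HJX}, for $a\geq t_0/2$ consider
\[
U(x,\tau)=a^{1/\gamma}\,v\bigl(x,a(\tau+2)\bigr)^m,\qquad-1\leq\tau\leq0.
\]
This function is continuous, vanishes outside $\Omega$, and solves $\partial_\tau U=U^\gamma LU$ in $\Omega\times(-1,0]$ classically, hence in the viscosity sense. By \eqref{eq:ghp}, $U/d^\sigma$ lies between two positive constants independent of $a$. Theorem~\ref{thm:main} with $T=1$ therefore bounds $U/d^\sigma$, and with it $(U/d^\sigma)^{1/m}$, in
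\[
C_{x,t}^{\alpha,\frac{\alpha m}{\sigma(m+1)}}\bigl(\overline\Omega\times[-1/2,0]\bigr),
\]
uniformly in $a$; here we used $2-\gamma=(m+1)/m$. Now
\[
\frac{v(x,t)}{d(x)^{\sigma/m}}=a^{-1/(m-1)}\left(\frac{U(x,t/a-2)}{d(x)^\sigma}\right)^{1/m}.
\]
Since $a\geq t_0/2$, this gives the required estimate on $\overline\Omega\times[3a/2,2a]$ with a constant independent of $a$. Two times $t'>t\geq t_0$ either lie in the interval with $a=2t/3$ or satisfy $t'-t>t_0/3$. In the second case, the upper bound in \eqref{eq:ghp} suffices.
\end{proof}

\end{document}
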